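\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={145mm,215mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Exponential attractors with time-dependent memory: a short proof]
{Exponential attractors for the viscoelastic wave model with time-dependent memory kernels: a short proof}
\author{Claude}
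\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Yang proved that the three-dimensional viscoelastic wave equation with a time-dependent memory kernel and a cubic nonlinearity has a time-dependent exponential attractor of optimal regularity. We give a short proof of their theorem. The high frequencies of every solution are small in time average, and this leads to a dissipative estimate in a truncated Sobolev norm, uniform in the truncation level. Two choices of that level give the invariance and the exponential attraction of a regular ball. No splitting of the nonlinearity, auxiliary evolution problem or bootstrap through fractional spaces is needed. The only result on the model that we quote is the existence and uniqueness of weak solutions, and the nonlinearity need only be of class $C^1$.
\end{abstract}

\keywords{Viscoelasticity; time-dependent memory kernel; exponential attractor; critical nonlinearity; truncated Sobolev norm}
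\subjclass[2020]{37L30, 35B40, 35B41, 35L10}
\maketitle

\section{Introduction}

This paper deals with exponential attractors for the equation
\begin{equation}\label{model}
u_{tt}-h_t(0)\Delta u-\int_0^\infty\partial_sh_t(s)\Delta u(t-s)\dd s+f(u)=g\quad\text{in }\Omega\times(\tau,\infty),
\qquad u|_{\partial\Omega}=0,
\end{equation}
on a smooth bounded domain $\Omega\subset\R^3$. Here $h_t(s)=1+k_t(s)$, each $k_t$ is convex and summable, and $f$ may have the critical cubic growth. Conti, Danese, Giorgi and Pata \cite{CDGP} introduced \eqref{model} to model a viscoelastic solid that ages. Put $\mu_t=-\partial_sh_t$, and let $A=-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$. In terms of the history variable of Dafermos \cite{Daf}, the problem becomes
\begin{gather}
\partial_{tt}u+Au+\int_0^\infty\mu_t(s)A\eta^t(s)\dd s+f(u)=g,\label{eq}\\
\eta^t(s)=\begin{cases}u(t)-u(t-s),& s\le t-\tau,\\
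\eta_\tau(s-t+\tau)+u(t)-u(\tau),& s>t-\tau,\end{cases}\label{hist}\\
(u(\tau),\partial_tu(\tau),\eta^\tau)=z_\tau=(u_\tau,v_\tau,\eta_\tau).\label{data}
\end{gather}
The state $z(t)=(u(t),\partial_tu(t),\eta^t)$ lies in an energy space $\h_t$ that changes with $t$, so the natural framework is that of processes on time-dependent spaces \cite{CPT,DDT}. We write $\h^\sigma_t$ for the corresponding space with $\sigma$ more derivatives.

For kernels independent of $t$, exponential attractors were constructed by Danese, Geredeli and Pata \cite{DGP}. For time-dependent kernels, well-posedness was proved in \cite{CDGP}, and Conti, Danese and Pata \cite{CDP} obtained a global attractor bounded in $\h^1_t$. Li and Yang \cite{LY} then proved the existence of an exponential attractor bounded in $\h^1_t$. That is the theorem we reprove.

The difficulty is to find a bounded family in $\h^1_t$ that is eventually mapped into itself and attracts exponentially. In \cite{LY} this takes five steps. A splitting $f=f_0+f_1$ in the manner of \cite{ACH} and a decomposition of the solution, both quoted from \cite{CDP}, give an attracting ball in $\h_t^{1/3}$. Then come a dissipative estimate in $\h_t^{1/3}$, a second decomposition that reaches $\h^1_t$, a dissipative estimate in $\h^1_t$, and a transitivity argument joining the two attractions. We replace all five by one estimate, obtained as follows.

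(i) Let $Q_L$ project onto the eigenfunctions of $A$ with eigenvalues above $L^2$. The total dissipation of a solution is finite, and $f(u)$ is bounded in $L^2$. The usual multiplier, applied to $Q_Lz$, therefore gives
\[
\int_a^b\|\nabla Q_Lu\|_{L^2}^2\dd t\le C\Big(\frac{b-a}{L}+L\Big).
\]

(ii) Let $J_N=\min\{A^{1/2},N\}$. In the estimate of $J_Nf(u)$, the critical term carries the coefficient $\|\nabla Q_Lu\|_{L^2}^2$. By (i) and Gronwall's inequality, all data in an absorbing ball satisfy
\begin{equation}\label{idea}
\|J_Nz(t)\|_{\h_t}\le C\big(e^{-\omega(t-\tau)}\|J_Nz_\tau\|_{\h_\tau}+1\big),
\end{equation}
with $C$ and $\omega$ independent of $N$. Letting $N\to\infty$ gives dissipativity in $\h^1_t$. Taking $N=e^{\omega(t-\tau)}$ gives exponential attraction by a ball of $\h^1_t$.

Since $J_N$ is bounded, the argument applies directly to weak solutions. It never uses $f''$. All the energy estimates in the paper come from one linear lemma, which we prove in full. We also reprove the memory inequalities and the absorbing ball that \cite{LY} quotes from \cite{CDGP,CDP}.

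Several ingredients are known. The multiplier is a combination of the two used in \cite{CDP}. Controlling a critical nonlinearity by a dissipation integral goes back to Babin and Vishik \cite{BV}; Pata and Zelik \cite{PZ} used this idea, together with a decomposition of the solution, to avoid the bootstrap for the weakly damped wave equation. Zelik \cite{Z} wrote solutions of that equation as a smoother part plus a part that is small in time average; step (i) obtains such a splitting by a spectral projection. Another route to regular attracting balls is given in \cite{CP}. The operator $A^{-1/2}J_N$ is essentially that of the $I$-method \cite{CKSTT}, which Tsugawa \cite{Ts} applied to attractors, and we estimate $J_Nf(u)$ as in Tartar's nonlinear interpolation \cite{Ta}. The abstract criterion is a variant of the one in \cite{LY}. Our contribution is the derivation of \eqref{idea} from (i), and its use in place of the regularity theory of \cite{CDP,LY}.

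Section 2 contains the definitions and the abstract criterion. Section 3 lists the assumptions and states the theorem. The estimates are proved in Section 4, and the theorem in Section 5.

\section{Time-dependent exponential attractors}

Let $\{X_t\}_{t\in\R}$ be Banach spaces, and let $\BB_t(R)$ be the closed ball of radius $R$ about $0$ in $X_t$. We write $\dist_{X_t}(S,S')=\sup_{x\in S}\inf_{y\in S'}\|x-y\|_{X_t}$. The fractal dimension of a compact set $S\subset X_t$ is $\dim_f(S;X_t)=\limsup_{r\to0}\ln n(r)/\ln(1/r)$, where $n(r)$ is the least number of closed $r$-balls covering $S$.

\begin{definition}
A \emph{process} consists of maps $U(t,\tau):X_\tau\to X_t$, $t\ge\tau$, with $U(\tau,\tau)=I$ and $U(t,s)U(s,\tau)=U(t,\tau)$ for $t\ge s\ge\tau$. The balls $\BB_t(R_0)$ are \emph{absorbing} if for each $R$ there is $t_R\ge0$ such that $U(t,\tau)\BB_\tau(R)\subset\BB_t(R_0)$ whenever $t-\tau\ge t_R$.
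\end{definition}

\begin{definition}[\cite{LY}]\label{defE}
A \emph{time-dependent exponential attractor} is a family of compact sets $E(t)\subset X_t$, bounded uniformly in $t\in\R$, such that:
\begin{enumerate}
\item[(i)] $\sup_t\dim_f(E(t);X_t)<\infty$;
\item[(ii)] $U(t,\tau)E(\tau)\subset E(t)$ for $t\ge\tau$;
\item[(iii)] there is $\beta>0$ such that, for every $R$ and suitable constants $C_R$ and $T_R$,
\[
\dist_{X_t}\big(U(t,\tau)\BB_\tau(R),E(t)\big)\le C_Re^{-\beta(t-\tau)}\quad\text{whenever }t-\tau\ge T_R.
\]
\end{enumerate}
\end{definition}

Property (iii) is the same as exponential attraction of all uniformly bounded families.

The next criterion combines the covering construction of \cite{EFNT,EMZ}, in the quasi-stable form of \cite{CL}, with the transitivity of exponential attraction \cite{FGMZ}. See \cite{CS} for a survey and \cite[Section 2]{LY} for time-dependent spaces.

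\begin{theorem}\label{abstract}
Let $U$ be a process with absorbing balls $\BB_t(R_0)$, and let $B(t)\subset\BB_t(R_0)$ be nonempty closed sets. Let $Y$ be a Banach space compactly embedded in a Banach space $Y_0$. Suppose that there are $T,\omega,\ell,C_0>0$ such that the following hold for every $\tau\in\R$.
\begin{enumerate}
\item[$(H_1)$] If $t-\tau\ge T$, then $U(t,\tau)B(\tau)\subset B(t)$ and
\[
\dist_{X_t}\big(U(t,\tau)\BB_\tau(R_0),B(t)\big)\le C_0e^{-\omega(t-\tau)}.
\]
\item[$(H_2)$] For $t\ge\tau$, the map $U(t,\tau)$ is Lipschitz on $\BB_\tau(R_0)$ with constant $e^{\ell(t-\tau)}$.
\item[$(H_3)$] There is a $C_0$-Lipschitz map $\Pi_\tau:B(\tau)\to Y$ such that, for $x,y\in B(\tau)$,
\[
\|U(\tau+T,\tau)x-U(\tau+T,\tau)y\|_{X_{\tau+T}}\le\tfrac14\|x-y\|_{X_\tau}+C_0\|\Pi_\tau x-\Pi_\tau y\|_{Y_0}.
\]
\end{enumerate}
Then $U$ has a time-dependent exponential attractor with $E(t)\subset B(t)$ for all $t$.
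\end{theorem}

\begin{proof}
\emph{Covering.} Cover the ball of radius $C_0$ in $Y$ by $M$ sets of $Y_0$-diameter at most $1/(4C_0)$. Let $S\subset B(\tau)$ have diameter at most $r$, where $r>0$, and fix $x_0\in S$. Sort the points $x\in S$ according to which of these sets contains $r^{-1}(\Pi_\tau x-\Pi_\tau x_0)$. By $(H_3)$, the image $U(\tau+T,\tau)S$ is a union of at most $M$ sets of diameter at most $r/2$. By induction,
\[
B_k(n)=U(nT,(n-k)T)B((n-k)T),\qquad n\in\mathbb Z,\ k\ge0,
\]
is a union of at most $M^k$ nonempty sets of diameter at most $r_k=2^{1-k}R_0$. Choose one point in each to form a set $V_k(n)$. By $(H_1)$, the sets $B_k(n)$ decrease with $k$.

\emph{Construction.} Put $W_0(n)=V_0(n)$ and
\[
W_k(n)=V_k(n)\cup U(nT,(n-1)T)W_{k-1}(n-1),\qquad E_n=\overline{\textstyle\bigcup_{k\ge0}W_k(n)}.
\]
Then $W_k(n)\subset B_k(n)$ has at most $(k+1)M^k$ points, $E_n\subset B(nT)$, and by continuity $U(nT,(n-1)T)E_{n-1}\subset E_n$. For $j\ge k$, the set $W_j(n)\subset B_k(n)$ lies within $r_k$ of $V_k(n)$. So $E_n$ is covered by the closed $r_k$-balls centred in $\bigcup_{j\le k}W_j(n)$, of which there are at most $(k+1)^2M^k$. Hence $E_n$ is compact, of dimension at most $\log_2M$.

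For $t\in\R$, take the integer $n$ with $T\le t-nT<2T$, and set $E(t)=U(t,nT)E_n\subset B(t)$. By $(H_2)$ and the above, these sets are compact and satisfy (i) and (ii) of Definition \ref{defE}.

\emph{Attraction.} Let $t-s\ge3T$, keep the same $n$, and let $k\ge0$ be the largest integer with $(n-k)T\ge s+T$. Then $U(nT,s)B(s)\subset B_k(n)$ and $kT>t-s-4T$. With $\alpha=T^{-1}\ln2$, we get
\[
\dist_{X_t}\big(U(t,s)B(s),E(t)\big)\le e^{2\ell T}r_k\le Ce^{-\alpha(t-s)}.
\]
Now take $s=t-\vartheta(t-\tau)$, where $\vartheta=\omega/(\omega+\ell+\alpha)$. Once $t-\tau$ exceeds a fixed constant, we have $t-s\ge3T$, $s-\tau\ge T$ and $U(s,\tau)\BB_\tau(R_0)\subset\BB_s(R_0)$. Then $(H_1)$ and $(H_2)$ give
\[
\dist_{X_t}\big(U(t,\tau)\BB_\tau(R_0),E(t)\big)\le C_0e^{\ell(t-s)-\omega(s-\tau)}+Ce^{-\alpha(t-s)}=(C_0+C)e^{-\alpha\vartheta(t-\tau)}.
\]
A ball of radius $R$ is absorbed after time $t_R$, so (iii) holds with $\beta=\alpha\vartheta$.
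\end{proof}

\section{Preliminaries and main results}

Let $H=L^2(\Omega)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $H^\sigma=D(A^{\sigma/2})$, with $\langle u,v\rangle_\sigma=\langle A^{\sigma/2}u,A^{\sigma/2}v\rangle$ and norm $\|\cdot\|_\sigma$. Thus $H^1=H^1_0(\Omega)\subset L^6$ and $H^2=H^2(\Omega)\cap H^1_0(\Omega)\subset W^{1,6}\cap L^\infty$. With $\R^+=(0,\infty)$, define the Hilbert spaces
\[
\M^\sigma_t=L^2(\R^+,\mu_t(s)\dd s;H^{\sigma+1}),\qquad \h^\sigma_t=H^{\sigma+1}\times H^\sigma\times\M^\sigma_t.
\]
We drop the index $\sigma=0$. The closed balls of radius $R$ about $0$ in $\h_t$ and $\h^1_t$ are $\BB_t(R)$ and $\BB^1_t(R)$.

\subsection{Assumptions and well-posedness}

\begin{assumption}\label{ass}
(i) We have $g\in H$, $f\in C^1(\R)$, $f(0)=0$ and
\begin{equation}\label{f}
|f'(y)|\le c(1+y^2),\qquad\liminf_{|y|\to\infty}\frac{f(y)}{y}>-\lambda_1,
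\end{equation}
where $\lambda_1$ is the least eigenvalue of $A$.

(ii) The kernel $\mu:\R\times\R^+\to\R^+$ and its mass $\kappa(t)=\int_0^\infty\mu_t(s)\dd s$ satisfy the conditions of \cite{CDP}:
\begin{enumerate}
\item[$(M_1)$] Each $\mu_t$ is nonincreasing, absolutely continuous and summable.
\item[$(M_2)$] For $t\ge\tau$, $\mu_t\le K_\tau(t)\mu_\tau$, where $K_\tau\in L^1_{\rm loc}([\tau,\infty))$.
\item[$(M_3)$] For a.e.\ $s$, the derivative $\partial_t\mu_t(s)$ exists at every $t$; and $\mu,\partial_t\mu\in L^\infty_{\rm loc}(\R\times\R^+)$.
\item[$(M_4)$] For some $\delta>0$, $\partial_t\mu_t(s)+\partial_s\mu_t(s)+\delta\kappa(t)\mu_t(s)\le0$ for all $t$ and a.e.\ $s$.
\item[$(M_5)$] $\inf_t\kappa(t)>0$.
\item[$(M_6)$] $\sup_t\kappa(t)^{-2}\int_0^\infty|\partial_t\mu_t(s)|\dd s<\infty$.
\item[$(M_7)$] $\sup_t\kappa(t)^{-2}\mu_t(0^+)<\infty$.
\item[$(M_8)$] For each interval $[a,b]$ there is $\rho>0$ with $\int_\rho^{1/\rho}\mu_t(s)\dd s\ge\kappa(t)/2$ on $[a,b]$.
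\end{enumerate}
\end{assumption}

\begin{remark}\label{stronger}
In \cite{CDP,LY} the conditions on $g$ and $\mu$ are the same, while $f\in C^2(\R)$, $f(0)=0$, $|f''(y)|\le c(1+|y|)$ and $\liminf_{|y|\to\infty}f'(y)>-\lambda_1$. These hypotheses imply \eqref{f} by integration.
\end{remark}

\begin{theorem}[{\cite[Section 4]{CDGP}}]\label{wp}
Under Assumption \ref{ass}, for each $\tau\in\R$ and $z_\tau\in\h_\tau$ there is a unique $z(t)=(u(t),\partial_tu(t),\eta^t)\in\h_t$, $t\ge\tau$, such that
\begin{equation}\label{class}
u\in C([\tau,\infty);H^1)\cap C^1([\tau,\infty);H),\qquad\partial_{tt}u\in L^1_{\rm loc}([\tau,\infty);H^{-1}),
\end{equation}
\eqref{hist} and \eqref{data} hold, and \eqref{eq} holds in $H^{-1}$ for a.e.\ $t$. The maps $U(t,\tau)z_\tau=z(t)$ form a process on $\{\h_t\}$.
\end{theorem}

The hypotheses on $f$ and $g$ in \cite{CDGP} are exactly those of Assumption \ref{ass}(i).

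\subsection{Main results}

By Remark \ref{stronger}, the following statement contains the main theorem of \cite{LY}.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the process of problem \eqref{eq}--\eqref{data} has a time-dependent exponential attractor $\{E(t)\}_{t\in\R}$ in $\{\h_t\}$. Moreover, $E(t)\subset\h^1_t$ for every $t$, and
\[
\sup_{t\in\R}\ \sup_{z\in E(t)}\|z\|_{\h^1_t}<\infty.
\]
\end{theorem}

The time-dependent global attractor is by definition the smallest uniformly bounded, pullback attracting family of compact sets. Hence we also recover the following.

\begin{corollary}
The sections of the time-dependent global attractor of \cite{CDP} are contained in the sets $E(t)$. Their fractal dimensions in $\h_t$ and their $\h^1_t$-norms are therefore bounded uniformly in $t$.
\end{corollary}

\section{Some key estimates}

Assumption \ref{ass} is in force from now on. Constants $C$ depend only on $\Omega,\mu,f,g$, and any further dependence is shown by a subscript. In particular, no constant depends on the initial time.

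For $N\ge1$, let $P_N$ be the orthogonal projection onto the eigenfunctions of $A$ with eigenvalues at most $N^2$, and put
\[
Q_N=I-P_N,\qquad J_N=A^{1/2}P_N+NQ_N.
\]
These operators act on triples componentwise. For $z\in\h_t$,
\begin{equation}\label{J}
\|J_Nz\|_{\h_t}^2=\|P_Nz\|^2_{\h^1_t}+N^2\|Q_Nz\|^2_{\h_t}\le N^2\|z\|^2_{\h_t}.
\end{equation}
By monotone convergence, $\|J_Nz\|_{\h_t}$ increases to $\|z\|_{\h^1_t}$ as $N\to\infty$; the limit is infinite if $z\notin\h^1_t$.

\subsection{The linear equation}

Given $\gamma\in C([\tau,\infty);H)$, we call $Z=(p,\partial_tp,\psi^t)$ a \emph{solution with forcing $\gamma$} if $p$ is in the class \eqref{class}, $\psi^t$ is given by \eqref{hist} in terms of $p$ and some $\psi_\tau\in\M_\tau$, and
\begin{equation}\label{lin}
\partial_{tt}p+Ap+Am=\gamma,\qquad\text{where}\quad m(t)=\int_0^\infty\mu_t(s)\psi^t(s)\dd s.
\end{equation}
We may subtract solutions, or apply $P_N$, $Q_N$ or $J_N$ to them, doing the same to the forcing. Define
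\[
\nu_t=-\partial_t\mu_t-\partial_s\mu_t,\qquad D(t)=D_Z(t)=\int_0^\infty\nu_t(s)\|\psi^t(s)\|_1^2\dd s.
\]
By $(M_1)$, $(M_4)$, $(M_6)$ and $(M_7)$,
\begin{equation}\label{nu}
\nu_t\ge\delta\kappa(t)\mu_t,\qquad\int_0^\infty\big(|\partial_t\mu_t|+|\partial_s\mu_t|\big)\dd s\le C\kappa(t)^2.
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{CS}
\|m\|_1\le\sqrt\kappa\,\|\psi^t\|_{\M_t}\le C\sqrt D,\qquad\int_0^\infty\nu_t\|\psi^t\|_1\dd s\le C\kappa\sqrt D.
\end{equation}

\begin{lemma}\label{memory}
The mass $\kappa$ is locally absolutely continuous, with $|\kappa'|\le C\kappa^2$. If $Z$ is a solution with $p\in C^1([\tau,\infty);H^1)$, then $\|\psi^t\|^2_{\M_t}$ and $m$ are locally absolutely continuous, and
\begin{equation}\label{mem}
\ddt\|\psi^t\|^2_{\M_t}=2\langle m,\partial_tp\rangle_1-D,\qquad m'=\kappa\,\partial_tp-\int_0^\infty\nu_t\psi^t\dd s.
\end{equation}
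\end{lemma}

\begin{proof}
By $(M_3)$, on each compact rectangle $\mu_t(s)$ is Lipschitz in $t$, with one constant for a.e.\ $s$, hence for all $s$ by $(M_1)$. So $\mu$ is continuous, and $\kappa$ is locally bounded by $(M_8)$. By $(M_7)$ and \eqref{nu}, $\mu$ belongs to $L^\infty\cap W^{1,1}$ on each strip $(a,b)\times\R^+$. The claim on $\kappa$ follows by integrating $\partial_t\mu$. A continuous $W^{1,1}$ function is absolutely continuous on almost every line in a given direction. Hence, for a.e.\ $r$, the function $t\mapsto\mu_t(t-r)$ is absolutely continuous on bounded subintervals of $(r,\infty)$, with derivative $-\nu_t(t-r)\le0$. This monotonicity and \eqref{hist} give
\begin{equation}\label{loc}
\|\psi^t\|_{\M_t}\le\|\psi_\tau\|_{\M_\tau}+2\sqrt{\kappa(t)}\max_{[\tau,t]}\|p\|_1.
\end{equation}

Set $p(r)=p(\tau)-\psi_\tau(\tau-r)$ for $r<\tau$, so that $\psi^t(s)=p(t)-p(t-s)$ for all $s>0$. For $G(x)=\|x\|_1^2$ or $G(x)=x$, we have
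\[
\int_0^\infty\mu_t(s)G(\psi^t(s))\dd s=\int_\R\mathbf 1_{\{r<t\}}\,\mu_t(t-r)\,G(p(t)-p(r))\dd r.
\]
Since $G(0)=0$, the last integrand has no jump at $t=r$. For a.e.\ $r$ it is therefore locally absolutely continuous in $t\ge\tau$, with derivative
\[
\mathbf 1_{\{r<t\}}\big[\mu_t(t-r)\,G'(p(t)-p(r))\,\partial_tp(t)-\nu_t(t-r)\,G(p(t)-p(r))\big].
\]
Integrate this over $(t,r)\in[a,b]\times\R$. The first term is integrable by \eqref{loc}. For quadratic $G$ the second term has a sign, so Tonelli's theorem gives $D\in L^1(a,b)$ and the first identity in \eqref{mem}. For linear $G$ the second term is then integrable by \eqref{CS}, and Fubini's theorem gives the other identity.
\end{proof}

For a solution $Z$, put
\[
w=m/\kappa,\qquad\Theta=\Theta_Z=\langle\partial_tp,\,p-2w\rangle.
\]
In the notation of \cite{CDP}, $\Theta=\frac12\Phi+\Psi$. By \eqref{CS} and $(M_5)$,
\begin{equation}\label{w}
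\|w\|_1\le C\|\psi^t\|_{\M_t}\le C\sqrt D,\qquad|\Theta|\le C\|Z\|^2_{\h_t}.
\end{equation}

\begin{lemma}\label{linear}
For every solution $Z$ with forcing $\gamma$, the functions $\|Z\|^2_{\h_t}$ and $\Theta$ are locally absolutely continuous, and for a.e.\ $t$,
\begin{gather}
\ddt\|Z\|^2_{\h_t}+D=2\langle\gamma,\partial_tp\rangle,\label{energy}\\
\big|\Theta'+\|Z\|^2_{\h_t}-\langle\gamma,p\rangle\big|\le C\big(\|Z\|_{\h_t}+\|\gamma\|\big)\sqrt D.\label{mult}
\end{gather}
There are $\varepsilon,\omega>0$, depending only on $\Omega$ and $\mu$, such that $\Lambda=\|Z\|^2_{\h_t}+\varepsilon\Theta$ satisfies
\begin{equation}\label{decay}
\tfrac12\|Z\|^2_{\h_t}\le\Lambda\le2\|Z\|^2_{\h_t},\qquad\Lambda'+3\omega\Lambda\le C\|\gamma\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $Z=P_NZ$, so that Lemma \ref{memory} applies. Testing \eqref{lin} with $2\partial_tp$ and adding the first identity in \eqref{mem} gives \eqref{energy}. The second identity and \eqref{CS} give
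\[
\|w'-\partial_tp\|_1=\Big\|\frac1\kappa\int_0^\infty\nu_t\psi^t\dd s+\frac{\kappa'}{\kappa^2}\,m\Big\|_1\le C\sqrt D.
\]
Testing \eqref{lin} with $p-2w$, we find
\begin{align*}
\Theta'+\|Z\|^2_{\h_t}-\langle\gamma,p\rangle
={}&\|\psi^t\|^2_{\M_t}+2\langle p,w\rangle_1-\langle m,p-2w\rangle_1\\
&-2\langle\partial_tp,w'-\partial_tp\rangle-2\langle\gamma,w\rangle.
\end{align*}
With \eqref{CS} and \eqref{w}, this yields \eqref{mult}.

For general $Z$, integrate \eqref{energy} and \eqref{mult} for $P_NZ$ over an arbitrary interval $[a,b]$, and let $N\to\infty$. The norms and dissipations converge monotonically, $\Theta_{P_NZ}\to\Theta_Z$ pointwise, and the inner products with $\gamma$ converge boundedly. So the integrated relations hold for $Z$. They imply absolute continuity, \eqref{energy} and \eqref{mult}.

Finally, \eqref{mult} and Young's inequality give $\Theta'+\frac12\|Z\|^2_{\h_t}\le C(D+\|\gamma\|^2)$. Multiply by $\varepsilon$ and add \eqref{energy}. For small $\varepsilon$ the terms with $D$ can be dropped, and $\Lambda'+\frac\varepsilon4\|Z\|^2_{\h_t}\le C\|\gamma\|^2$. Together with \eqref{w}, this proves \eqref{decay}.
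\end{proof}

\subsection{The nonlinear equation}

By \eqref{f} and H\"older's inequality,
\begin{equation}\label{flip}
\|f(u)-f(v)\|\le C\big(1+\|u\|_1^2+\|v\|_1^2\big)\|u-v\|_1.
\end{equation}
Hence $z(t)=U(t,\tau)z_\tau$ is a solution with the continuous forcing $g-f(u)$.

\begin{lemma}\label{mean}
If $z_\tau\in\BB_\tau(R)$, then $\|z(t)\|_{\h_t}\le C_R$ for all $t\ge\tau$, and
\begin{equation}\label{small}
\int_a^b\|Q_Lu\|_1^2\dd t\le C_R\Big(\frac{b-a}L+L\Big)\qquad\text{for all }b\ge a\ge\tau,\ L\ge1.
\end{equation}
Moreover, the balls $\BB_t(R_0)$ are absorbing for some $R_0>0$.
\end{lemma}

\begin{proof}
Let $F(u)=\int_\Omega\int_0^{u(x)}f(y)\dd y\dd x$. By \eqref{f} and Poincar\'e's inequality, there is $\theta\in(0,1)$ such that
\begin{equation}\label{sign}
\max\big\{\langle g-f(u),u\rangle,\ 2\langle g,u\rangle-2F(u)\big\}\le(1-\theta)\|u\|_1^2+C.
\end{equation}
Thus $\mathcal L=\|z\|^2_{\h_t}+2F(u)-2\langle g,u\rangle$ lies between $\theta\|z\|^2_{\h_t}-C$ and $C(1+\|z\|^4_{\h_t})$. By \eqref{class} and \eqref{flip}, $\ddt F(u)=\langle f(u),\partial_tu\rangle$. So \eqref{energy} reads $\mathcal L'+D_z=0$, and therefore
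\begin{equation}\label{bound}
\sup_{t\ge\tau}\big(\|z(t)\|_{\h_t}+\|g-f(u(t))\|\big)+\int_\tau^\infty D_z\dd t\le C_R.
\end{equation}

Apply \eqref{mult} to $Z=Q_Lz$. Since $D_Z\le D_z$ and $\|Q_Lu\|\le L^{-1}\|u\|_1$, we obtain
\[
\Theta_Z'+\|Q_Lu\|_1^2\le C_R\big(L^{-1}+\sqrt{D_z}\big)\le C_R\big(2L^{-1}+LD_z\big).
\]
As $|\Theta_Z|\le C_R$, integration and \eqref{bound} give \eqref{small}.

Next apply \eqref{mult} to $z$ itself. By \eqref{sign} and Young's inequality, $\Theta_z'+\theta\|z\|^2_{\h_t}\le C+C_RD_z$. Hence, for every $T>0$,
\[
\frac1T\int_\tau^{\tau+T}\|z\|^2_{\h_t}\dd t\le C+\frac{C_R}T.
\]
Taking $T=C_R$, we find $t_0\in[\tau,\tau+C_R]$ with $\|z(t_0)\|^2_{\h_{t_0}}\le C+1$. Now \eqref{bound}, with initial time $t_0$, bounds $\|z(t)\|_{\h_t}$ for $t\ge t_0$ by a number $R_0$ independent of $R$.
\end{proof}

The next inequality shows that only the high frequencies of $u$ multiply the top-order norm.

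\begin{lemma}\label{product}
For all $u\in H^1$ and $L,N\ge1$,
\[
\|J_Nf(u)\|\le C\|Q_Lu\|_1^2\,\|J_Nu\|_1+C_L\big(1+\|u\|_1^3\big).
\]
\end{lemma}

\begin{proof}
Put $v=P_Nu$ and $\phi=|\nabla v|+N|u-v|$. Then
\[
\|\phi\|\le2\|u\|_1,\qquad\|\phi\|_{L^6}\le C\big(\|P_Nu\|_2+N\|Q_Nu\|_1\big)\le C\|J_Nu\|_1.
\]
Since $f(0)=0$, we have $f(v)\in H^1$. As $J_N=\min\{A^{1/2},N\}$, condition \eqref{f} gives
\[
\|J_Nf(u)\|\le\|\nabla f(v)\|+N\|f(u)-f(v)\|\le C\|(1+u^2+v^2)\phi\|.
\]
Both $P_Lu$ and $P_Lv$ are bounded in $L^\infty$ by $C_L\|u\|_1$. So, pointwise,
\[
1+u^2+v^2\le2(Q_Lu)^2+2(Q_Lv)^2+C_L\big(1+\|u\|_1^2\big).
\]
It remains to use $\|(Q_Lu)^2\phi\|\le C\|Q_Lu\|_1^2\|\phi\|_{L^6}$, the same inequality for $v$, and $\|Q_Lv\|_1\le\|Q_Lu\|_1$.
\end{proof}

We now reach the main estimate.

\begin{lemma}\label{key}
There is a constant $C_*$ such that, for all $t\ge\tau$, $z_\tau\in\BB_\tau(R_0)$ and $N\ge1$,
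\begin{equation}\label{keyN}
\|J_Nz(t)\|_{\h_t}\le C_*\big(e^{-\omega(t-\tau)}\|J_Nz_\tau\|_{\h_\tau}+1\big).
\end{equation}
If in addition $z_\tau\in\h^1_\tau$, then $z(t)\in\h^1_t$ and
\begin{equation}\label{key1}
\|z(t)\|_{\h^1_t}\le C_*\big(e^{-\omega(t-\tau)}\|z_\tau\|_{\h^1_\tau}+1\big).
\end{equation}
\end{lemma}

\begin{proof}
The constant triple $z_*=(A^{-1}g,0,0)$ is a solution with forcing $g$, and $\|J_Nz_*\|_{\h_t}\le\|g\|$. Thus $Z=J_N(z-z_*)$ is a solution with forcing $-J_Nf(u)$, and its functional $\Lambda$ satisfies $\|J_Nu\|_1^2\le C(\Lambda+1)$. By Lemma \ref{mean}, $\|Q_Lu\|_1\le\|u\|_1\le C$. Hence \eqref{decay} and Lemma \ref{product} give
\[
\Lambda'+3\omega\Lambda\le C_1\|Q_Lu\|_1^2\,\Lambda+C_L,
\]
where $C_1$ is independent of $L$ and $N$, and $C_L$ is independent of $N$. By \eqref{small}, we can fix $L$, independently of $N$, $\tau$ and $z_\tau$, so that
\[
C_1\int_a^b\|Q_Lu\|_1^2\dd t\le\omega(b-a)+C\qquad\text{for all }b\ge a\ge\tau.
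\]
Gronwall's inequality yields
\[
\Lambda(t)\le Ce^{-2\omega(t-\tau)}\Lambda(\tau)+C\int_\tau^te^{-2\omega(t-s)}\dd s,
\]
which implies \eqref{keyN}. Letting $N\to\infty$ gives \eqref{key1}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
R_1=C_*(R_0+1),\qquad B(t)=\BB_t(R_0)\cap\BB^1_t(R_1).
\]
The set $B(t)$ contains $0$. It is closed in $\h_t$, because $\|z\|_{\h^1_t}=\sup_N\|J_Nz\|_{\h_t}$. Fix $T\ge t_{R_0}$ so large that
\[
R_1e^{-\omega T}\le R_0\qquad\text{and}\qquad2e^{-\omega T}\le\tfrac14.
\]
We check the hypotheses of Theorem \ref{abstract}.

\emph{Condition $(H_1)$.} Let $z_\tau\in\BB_\tau(R_0)$ and $t-\tau\ge T$, so that $z(t)\in\BB_t(R_0)$. If $z_\tau\in B(\tau)$, then \eqref{key1} gives $\|z(t)\|_{\h^1_t}\le R_1$, that is, $z(t)\in B(t)$. For general $z_\tau$, take $N=e^{\omega(t-\tau)}$ in \eqref{keyN}. By \eqref{J},
\[
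\|P_Nz(t)\|^2_{\h^1_t}+N^2\|Q_Nz(t)\|^2_{\h_t}\le R_1^2.
\]
Hence $P_Nz(t)$ belongs to $B(t)$ and lies within $R_1e^{-\omega(t-\tau)}$ of $z(t)$.

\emph{Condition $(H_2)$.} Let $z_1,z_2$ be trajectories starting in $\BB_\tau(R_0)$, with first components $u_1,u_2$. Then $Z=z_1-z_2$ is a solution with forcing $\gamma=f(u_2)-f(u_1)$. By \eqref{flip} and \eqref{bound}, $\|\gamma\|\le\ell\|Z\|_{\h_t}$ for a constant $\ell$. So \eqref{energy} gives
\[
\|Z(t)\|_{\h_t}\le e^{\ell(t-\tau)}\|Z(\tau)\|_{\h_\tau}.
\]

\emph{Condition $(H_3)$.} If both trajectories start in $B(\tau)$, then $u_1$ and $u_2$ are uniformly bounded in $H^2\subset L^\infty$ by \eqref{key1}. Hence $\|\gamma\|\le C\|u_1-u_2\|$, and \eqref{decay} gives
\[
\|Z(\tau+T)\|_{\h_{\tau+T}}\le2e^{-\omega T}\|Z(\tau)\|_{\h_\tau}+C\max_{[\tau,\tau+T]}\|u_1-u_2\|.
\]
This is the required inequality, with
\[
Y=C([0,T];H^1)\cap C^1([0,T];H),\qquad Y_0=C([0,T];H),\qquad\Pi_\tau z_\tau=u(\tau+\cdot).
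\]
The embedding $Y\subset Y_0$ is compact by the theorems of Rellich and Arzel\`a--Ascoli. By $(H_2)$, the maps $\Pi_\tau:B(\tau)\to Y$ are Lipschitz with a constant independent of $\tau$.

Theorem \ref{abstract} now provides a time-dependent exponential attractor with $E(t)\subset B(t)\subset\BB^1_t(R_1)$ for every $t\in\R$.
\end{proof}

\end{document}
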